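\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tod}{\overset{\rm d}\longrightarrow}
\newcommand{\topr}{\overset{\rm p}\longrightarrow}

\title{Slither code and the phase transition\\ of the Karp--Sipser core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We read the Karp--Sipser core of a random graph off a shuffled deck of cards by dealing from both ends, as in W\"astlund's slither code for trees. For $G(n,c/n)$ this gives the limit law of the size of the core throughout the critical window $c=e+O(n^{-2/5})$ and on both sides of it. We also settle the universality conjecture of Budzinski, Contat and Curien for continuous transitions in random graphs with given degrees. Their $n^{3/5}$ law holds when an explicit constant is nonzero. Otherwise the exponent is one of $7/9, 11/13,\dots$, and each of these occurs with bounded degrees.
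\end{abstract}

\section{Introduction} \label{S:intro}
Delete a leaf of a graph together with its neighbour, repeat until there are no leaves, and discard the isolated vertices. What remains is the \emph{Karp--Sipser core}, which does not depend on the order of the deletions \cite{BG}. Throughout, $Y$ is the number of edges of the core, $Z$ is a standard normal variable, $B$ is a standard Brownian motion, and ``whp'' means with probability tending to~1.

\begin{Thm} \label{T:main}
Consider $G(n,c/n)$, where $c=e+\varepsilon$ and $\varepsilon=\varepsilon(n)\to0$.
\begin{itemize}
\item[(a)] If $\varepsilon n^{2/5}\to+\infty$, then $Y/(\varepsilon n)\topr 12/e^2$. If moreover $\varepsilon\le n^{-\eta}$ for some fixed $\eta>0$, then
\[ \frac{Y-cn(y-x)^2/2}{\bigl(288\,n/\sqrt{24e\varepsilon}\,\bigr)^{1/2}}\tod Z,\]
where $x$ is the smallest solution of $x=\exp(-ce^{-cx})$, and $y=e^{-cx}$.
\item[(b)] If $\varepsilon n^{2/5}\to\lambda\in\mathbb R$, then $Y/n^{3/5}\tod 2^{9/5}3^{4/5}e^{-3/5}\vartheta^{-2}$, where
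\[ \vartheta=\inf\bigl\{\tau>0: B(\tau)=\tau^{-2}-(6/e^7)^{1/5}\lambda\bigr\}.\]
\item[(c)] If $\varepsilon<0$ and $n^{-2/5}\ll|\varepsilon|\ll n^{-1/3}$, then $n\varepsilon^4\,Y\tod 2e^5Z^4$.
\item[(d)] If $\varepsilon<0$ and $|\varepsilon|\gg n^{-1/3}$, then $|\varepsilon|\,Y\tod eZ^2$.
\end{itemize}
In cases (a)--(c) the core whp has a vertex of degree at least three. In case (d) it is whp a disjoint union of cycles.
\end{Thm}

So there are two thresholds. The size of the core becomes concentrated as $c$ passes through a window of width $n^{-2/5}$, but the core begins to branch earlier, when $e-c$ is of order $n^{-1/3}$.

Theorem~\ref{T:main} is the Poisson case of Theorems~\ref{T:window} and~\ref{T:outside}, which concern graphs with given degrees. The method comes from Johan W\"astlund's \emph{slither code} \cite{W}. This is a Pr\"ufer code in which the parent of a vertex is read from the left or the right end, according to who wins a game started at that vertex. The independence number of a tree then becomes a question of which labels occur in a prefix of the code. We apply the same rule to leaf removal in a graph with cycles. The vertices of degree at least two will at all times be the labels that are missing from the prefix and repeated in the unread middle part.

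\section{Background} \label{S:background}
Richard Karp and Michael Sipser \cite{KS} showed that the core of $G(n,c/n)$ has linear size exactly when $c>e$. For fixed $c<e$, Jonathan Aronson, Alan Frieze and Boris Pittel \cite{AFP} showed that it consists of a few cycles, and for fixed $c>e$, Eleonora Krea\v ci\'c \cite{Kreacic} obtained Gaussian fluctuations. First order results for graphs with given degrees are found in \cite{BF, CLZ, JS}.

Michel Bauer and Olivier Golinelli \cite{BG} studied the finite-size scaling near $c=e$ by simulation, and predicted a critical core of size $n^{3/5}$. The first theorem of this kind is due to Thomas Budzinski, Alice Contat and Nicolas Curien \cite{BCC}. For a critical configuration model with degrees at most three they found the exponent $3/5$, and a limit law given by the time at which Brownian motion hits the curve $\tau^{-2}$. Budzinski and Contat \cite{BC} then treated $G(n,e/n)$, and $G(n,m)$ with $m=en/2+O(\sqrt n)$. Their law is the one in Theorem~\ref{T:main}(b) with $\lambda=0$.

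These two papers are the closest earlier work, and both concern only the centre of the window. The near-critical regime is discussed without proof in \cite{BCC}. The restriction to degree three is made there because it allows the differential equations of the process to be solved, and the authors conjecture that the same limit holds, up to constants, for critical configuration models with bounded degrees.

With the slither code the trajectory of the process is explicit for every degree distribution. Two other ideas are borrowed. The use of independent continuous marks on half-edges comes from Jeong Han Kim's cut-off line algorithm \cite{Kim} and from Svante Janson and Malwina Luczak's treatment of the $k$-core \cite{JL}, where the marks are scanned in one direction. The description of the last leaves by a time-changed Brownian motion comes from \cite{BCC}.

\section{Critical degree distributions} \label{S:critical}
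Take positive degrees $d_v$ with even sum $N\to\infty$. The random graph is either the configuration multigraph, given by a uniform pairing of the $N$ half-edges, or a uniform simple graph with these degrees. Put
\[ U_N(s)=\frac1N\sum_v d_v(1-s)^{d_v-1},\qquad 0\le s\le1.\]
We assume throughout that
\begin{equation} \label{hyp}
\max_v d_v\le\log^2N,\qquad \sum_v d_v^k=O(N)\ \text{ for each } k,\qquad U_N\to U.
\end{equation}
All derivatives of $U_N$ then converge uniformly on $[0,1]$. The limit $U$ is a probability generating function in the variable $1-s$, so it has a unique fixed point $\sigma\in[0,1]$. We call $U$ \emph{critical} if
\[ U'(\sigma)=-1 \quad\text{and}\quad \sigma \text{ is the only fixed point of } U\circ U \text{ in } [0,1].\]
This is the situation where a 2-cycle of $U$ is about to grow continuously out of $\sigma$. For degrees at most three it agrees with the threshold in \cite{BCC}, see Section~\ref{SS:cubic}.

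For $0\le z\le1$, define $\bar s=\bar s(z)$ and $\bar t=\bar t(z)$ by $\bar t=U(\bar s)=\bar s+z$, and let
\begin{equation} \label{h}
h(z)=\frac{U(\bar t)-\bar s}{z}=1-\frac{U(\bar s)-U(\bar t)}{\bar t-\bar s},\qquad h(0)=1+U'(\sigma).
\end{equation}
Define $h_N$ in the same way from $U_N$. These functions are smooth, and $h_N\to h$ uniformly with all derivatives.

Suppose that $U$ is critical. Then $0<\sigma<1$, and $U''(\sigma)>0$ since otherwise $U(s)=1-s$. We have $U(U(s))>s$ for $s<\sigma$, so $h>0$ on $(0,1]$. Applying $U$ to this inequality shows that it is reversed just to the right of $\sigma$. The analytic continuation of $h$ is therefore positive on both sides of its zero at~$0$, and we can write
\[ h(z)\sim\gamma z^{2r}\quad(z\to0),\qquad \kappa=U''(\sigma),\]
with $\gamma,\kappa>0$ and an integer $r\ge1$. We call $r$ the \emph{order} of $U$. We will see in \eqref{taylor} that the order is 1 precisely when $3U''(\sigma)^2+2U'''(\sigma)\neq0$, and then
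\begin{equation} \label{gamma} \gamma=\frac{3U''(\sigma)^2+2U'''(\sigma)}{48}. \end{equation}

\begin{Thm} \label{T:window}
Let $U$ be critical of order $r$. Put
\[ \omega=\Bigl(\frac{\kappa}{2\gamma^2N}\Bigr)^{1/(4r+1)},\quad\text{and suppose that}\quad P(x)=\lim_{N\to\infty}\frac{h_N(\omega x)}{\gamma\omega^{2r}}\]
exists for all $x\ge0$. Let $\vartheta=\inf\{\tau>0:B(\tau)=P(1/\tau)\}$, and let $Y_k$ be the number of vertices of degree $k$ in the core. Then, jointly,
\[ \frac{Y}{N\omega^2}\tod\frac1{2\vartheta^2},\qquad \frac{Y_k}{N\omega^k}\tod\frac{|U^{(k-1)}(\sigma)|}{k!\,\vartheta^k}\quad(2\le k\le4r),\]
and whp the core has no vertex of degree greater than $4r+1$.
\end{Thm}

If $U_N-U$ and its derivatives are $O(N^{-1/2})$, then $P(x)=x^{2r}$. For $r=1$ we then get the law conjectured in \cite{BCC}. In general the core has size of order $N^{(4r-1)/(4r+1)}$, and we show in Section~\ref{SS:higher} that every $r$ occurs with bounded degrees.

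The distance from criticality is measured by $\rho=h_N(0)$, which tends to zero and is positive on the subcritical side. For $r=1$, the expansion \eqref{taylor} shows that $P(x)=x^2+\lim\rho/(\gamma\omega^2)$, so the window is $\rho=O(N^{-2/5})$.

\begin{Thm} \label{T:outside}
Let $U$ be critical of order $1$, and suppose that $|\rho|N^{2/5}\to\infty$.
\begin{itemize}
\item[(a)] If $\rho<0$, then the largest zero $z_*$ of $h_N$ satisfies $z_*^2\sim|\rho|/\gamma$, and $2Y/(Nz_*^2)\topr1$. If moreover $|\rho|\le N^{-\eta}$ for some fixed $\eta>0$, then
\[ \frac{Y-Nz_*^2/2}{\sqrt{\kappa N/(8\gamma^2z_*)}}\tod Z.\]
\item[(b)] If $0<\rho\ll N^{-1/3}$, then $8N\rho^4Y/\kappa^2\tod Z^4$.
\item[(c)] If $\rho\gg N^{-1/3}$, then $2\rho Y\tod Z^2$.
\end{itemize}
In (a) and (b) the core whp has a vertex of degree at least three. In (c) it is whp a disjoint union of cycles.
\end{Thm}

In the proofs, $C$ denotes a constant and $L$ a fixed power of $\log N$. Both may change from one occurrence to the next.

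\section{A slither code for leaf removal} \label{S:code}
In the game of \cite{W}, a leaf is a $\mathcal P$-position (a win for the previous player), and its parent is an $\mathcal N$-position. Accordingly we read the neighbour of a leaf from the left, and the other neighbours of that neighbour from the right.

\subsection{Dealing a graph}
Take a deck of $N$ cards with serial numbers, where $d_v$ of the cards carry the label $v$. Lay them on a table at independent uniform points of $(0,1)$, and put two markers at $s=0$ and $t=1$. As long as some label has exactly one card on the table, we make a \emph{step}:
\begin{enumerate}
\item Let $v$ be the smallest such label, and pick up its card. Pair it with the \emph{leftmost} remaining card, and move $s$ to the position of that card. Let $w$ be its label.
\item While $w$ has cards on the table, pick up the one with the lowest serial number. Pair it with the \emph{rightmost} remaining card, and move $t$ to the position of that card.
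\end{enumerate}
Paired cards leave the table, and we say that the second card of each pair is \emph{drawn}. Let $J$ be the number of steps. After step $J$ we pair the remaining cards uniformly at random. Regarding pairs as edges, we get a multigraph in which the steps perform leaf removal, and the cards left after step $J$ are the half-edges of the core.

\begin{Prop} \label{P:law}
The pairing is uniform. There are independent standard exponential variables $\xi_1,\dots,\xi_{N/2}$, independent of the pairing, such that the $i$th draw multiplies $t-s$ by $\exp(-\xi_i/(N-2i+1))$.
\end{Prop}

\begin{proof}
Condition on the pairs formed so far and on the positions of the drawn cards. We claim that the cards on the table are independent and uniform in $(s,t)$. The next card to be picked up is determined by what we have conditioned on, so the other $k=N-2i+1$ cards are still independent and uniform. The leftmost of them is equally likely to be any one. Independently of which it is, the fraction of the gap to its right is the maximum of $k$ uniform variables, which has the law of $e^{-\xi/k}$. Given both, the other cards are independent and uniform in the new gap. The same holds for a draw from the right, and the claim and the proposition follow by induction. The variables $\xi_i$ that are never used are sampled separately.
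\end{proof}

\subsection{An example}
Suppose that the labels, from left to right, are
\[ 2\ \ 4\ \mid\ 5\ \ 1\ \ 6\ \ 2\ \ 7\ \ 3\ \ 5\ \ 4\ \ 6\ \ 2\ \ 7\ \mid\ 7\ \ 5\ \ 3.\]
The only leaf is 1, and we read its neighbour 2 from the left. The other neighbours of 2 are read from the right, and are 3 and 5. Now 3 is a leaf. Its neighbour is 4, whose other neighbour is 7. No leaves remain, and the markers stand at the bars. The labels that are repeated between the bars are 2, 5, 6 and 7. Of these, 2 occurs in the prefix, and the other three are the vertices of the core.

\subsection{The distribution of one step}
For simple graphs we use a theorem of Brendan McKay \cite{McKay}. If a degree sequence has even sum $M$ and maximum $d=o(M^{1/4})$, then the number of simple graphs with these degrees is
\begin{equation} \label{mckay}
\frac{(M-1)!!}{\prod_v d_v!}\exp\bigl(-\mu-\mu^2+O(d^4/M)\bigr),\qquad \mu=\frac1{2M}\sum_v d_v(d_v-1).
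\end{equation}
By \eqref{hyp} our multigraph is therefore simple with probability bounded away from zero, and we get the uniform simple graph by conditioning on this event. Whatever holds whp for the layout of the cards still does so, and the $\xi_i$ are unaffected. In both models we also condition on the whp event that all $\xi_i\le\log^2N$. They remain independent of each other and of the graph, with a common mean $1+O(N^{-2})$.

After $j$ steps, let $M$ be the number of cards on the table and $n_k$ the number of vertices of current degree $k$. Put
\[ \zeta=\sqrt{M/N},\qquad \pi_k=\frac{kn_k}M,\qquad u=\pi_1,\qquad \nu=\sum_k(k-1)\pi_k .\]
We write $M_j,\zeta_j,u_j,s_j,\dots$ when the step matters, and $\Delta$ for the change in the next step. Thus $Y=N\zeta_J^2/2$. \emph{We only consider $j\le J$ with $M_j\ge N^{1/4}$.} The $M_j$ are distinct, so a sum of positive terms over steps can be bounded by the corresponding sum over integers $M$.

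Expectations and variances of increments are conditional on the past, meaning the deleted edges and the $\xi_i$ used so far. Given the past, the remaining graph is a configuration multigraph, or a uniform simple graph, with the current degrees.

\begin{Prop} \label{P:step}
Let $j<J$ and let $d$ be the current maximum degree. Let $K,K_1,K_2,\dots$ be independent with distribution $(\pi_k)$. Up to an error $O(d^4/M)$ in total variation, the next step has
\[ \Delta M=-2K,\qquad \Delta n_1=-1-\mathbf 1_{K=1}+\sum_{i=1}^{K-1}\bigl(\mathbf 1_{K_i=2}-\mathbf 1_{K_i=1}\bigr).\]
\end{Prop}

\begin{proof}
Let $v$ be the leaf, $w$ its neighbour, and $x_1,\dots,x_k$ the other neighbours of $w$ in random order. If these vertices are distinct, then the formulas hold with $K$ and $K_i$ equal to the current degrees $d_w$ and $d_{x_i}$. In the multigraph we draw at most $d$ uniform cards. This differs by $O(d^3/M)$ from drawing with replacement, and a label is repeated with probability $O(d^3/M)$.

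In the simple graph, the number of ways to complete a given outcome is the number of simple graphs with the reduced degrees. The reduction changes $\mu+\mu^2$ by $O(d^3/M)$. By \eqref{mckay}, each outcome $(w,x_1,\dots,x_k)$ therefore has probability
\[ \frac{d_w}{M}\prod_{i=1}^k\frac{d_{x_i}}M\cdot\bigl(1+O(d^4/M)\bigr),\]
which gives the claim.
\end{proof}

\section{Reading off the degrees from the code} \label{S:reading}
For $0\le s\le t\le1$, let $n_k(s,t)$ be the number of labels that, in the \emph{original} layout, have no card in $[0,s]$ and exactly $k$ cards in $(s,t)$.

\begin{Prop} \label{P:read}
After $j$ steps we have $n_k=n_k(s_j,t_j)$ for every $k\ge2$.
\end{Prop}

\begin{proof}
A label that has been drawn from the left has degree 0 and a card in $[0,s_j]$. A label that has been picked as a leaf has degree 0 and at most one card in the gap, since its other cards were drawn from the right. Neither is counted on either side. Any other label has lost only cards drawn from the right. These lie in $[t_j,1]$, and the rest of its cards are on the table, in the gap.
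\end{proof}

So the history affects $n_2,n_3,\dots$ only through the two markers, and for fixed markers the labels contribute independently. Write
\[ z=t-s,\qquad A=-U_N',\qquad \bar A=\bar A(s,t)=\frac1z\int_s^tA .\]
The label $v$ is counted in $n_k(s,t)$ with probability $\binom{d_v}kz^k(1-t)^{d_v-k}$. Before any conditioning, the mean of $n_k(s,t)$ is therefore $\bar n_k=Nz^k|U_N^{(k-1)}(t)|/k!$, and by the binomial theorem
\begin{equation} \label{means}
2\bar n_2=Nz^2A(t),\qquad \sum_{k\ge2}k\bar n_k=Nz^2\bar A,\qquad \sum_{k\ge2}k(k-1)\bar n_k=Nz^2A(s).
\end{equation}

\begin{Prop} \label{P:static}
Fix $q\ge2$ and a function $f$ with $|f(k)|\le k^2$ and $f(k)=0$ for $k<q$. Then whp, for all $0\le s\le t\le1$,
\[ \Bigl|\sum_kf(k)\bigl(n_k(s,t)-\bar n_k\bigr)\Bigr|\le L\bigl(\sqrt{Nz^q}+1\bigr).\]
\end{Prop}

\begin{proof}
For fixed $s$ and $t$, each label contributes at most $L$, and contributes at all with probability at most $(d_vz)^q$. Bernstein's inequality and a union bound give the claim when $s$ and $t$ are multiples of $1/N$. Whp no cell of this grid holds more than $\log N$ cards. Rounding $s$ and $t$ to the grid then changes both sides by at most $L$.
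\end{proof}

Next we locate the markers. From now on $\bar s$ and $\bar t$ are defined from $U_N$.

\begin{Prop} \label{P:markers}
Whp, $|s_j-\bar s(\zeta_j)|+|t_j-\bar t(\zeta_j)|\le L/\sqrt N$ for all $j$.
\end{Prop}

\begin{proof}
By Proposition~\ref{P:law}, the gap $z_j=t_j-s_j$ satisfies
\[ -\log z_j=\sum_{i\le(N-M_j)/2}\frac{\xi_i}{N-2i+1}.\]
By Hoeffding's inequality, whp this sum is $\frac12\log(N/M)+O(L/\sqrt M)$ for all possible values $M$ of $M_j$. Hence
\begin{equation} \label{gap} z_j=\zeta_j\bigl(1+O(L/\sqrt{M_j})\bigr)=\zeta_j+O(L/\sqrt N). \end{equation}

A draw moves a marker by $z\xi_i/M+O(Lz/M^2)$. A step has one draw from the left, and by Proposition~\ref{P:step} an expected number $\nu+O(L/M)$ of draws from the right. So as long as $z\le2\zeta$, the variable $\Delta t+\nu\Delta s$ is bounded by $L/\sqrt{NM}$ and has expectation $O(LN^{-1/2}M^{-3/2})$. The squares of the bounds sum to at most $L/N$, and Azuma's inequality shows that whp, for all~$j$,
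\[ t_j-1+\sum_{i<j}\nu_i\Delta s_i=O(L/\sqrt N).\]
Propositions~\ref{P:read} and~\ref{P:static}, with \eqref{means} and \eqref{gap}, give $\nu_i=A(s_i)+O(L/\sqrt{M_i})$. Since $\Delta s_i\le L/\sqrt{NM_i}$, the sum is within $L/\sqrt N$ of $\int_0^{s_j}A=1-U_N(s_j)$. Thus $t_j=U_N(s_j)+O(L/\sqrt N)$. Together with \eqref{gap} this proves the proposition, because $U_N(s)-s$ has derivative at most $-1$.
\end{proof}

We will need two statistics of the higher degrees,
\[ a=\sum_{k\ge3}\pi_k,\qquad b=\sum_{k\ge4}(k-3)\pi_k,\]
in terms of which $\pi_2=1-u-a$ and $\nu=1-u+a+b$. By \eqref{means}, the values predicted for $u$, $a$ and $b$ are
\[ h_N(\zeta)=1-\bar A,\qquad \bar a=\bar A-A(\bar t),\qquad \bar b=A(\bar s)+A(\bar t)-2\bar A,\]
where everything is evaluated at $\bar s(\zeta)$ and $\bar t(\zeta)$. With $\sigma_N$ the fixed point of $U_N$, Taylor's formula gives
\begin{equation} \label{ab}
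\bar a=\tfrac12U_N''(\sigma_N)\,\zeta+O(\zeta^2),\qquad \bar b=-\tfrac16U_N'''(\sigma_N)\,\zeta^2+O(\zeta^3).
\end{equation}
Logarithmic losses must be avoided near the end of the process. We therefore let $\chi$ stand for $L$ when $M>N^{9/20}$ and for $C$ when $M\le N^{9/20}$. We also put
\[ \delta=\frac L{\sqrt{N\zeta}}+\frac LM .\]
Using $M=N\zeta^2\ge N^{1/4}$ we find that
\begin{equation} \label{delta}
\zeta\delta\le\frac L{\sqrt N},\qquad \delta^2+\frac{L\delta}{\sqrt M}\le\frac LM\Bigl(\sqrt\zeta+\frac1{\sqrt M}\Bigr)\le\frac\chi M .
\end{equation}

\begin{Cor} \label{C:profile}
Whp the following hold for all $j$. If $M\le N^{9/20}$, then no degree exceeds three. Moreover
\[ |u-h_N(\zeta)|\le\frac L{\sqrt M},\qquad |a-\bar a|\le\delta,\qquad |b-\bar b|\le\frac L{\sqrt N}+\frac\chi M,\]
and $\sum_{k\ge4}k^2\pi_k\le C\zeta^2+\chi/M$.
\end{Cor}

\begin{proof}
When $M\le N^{9/20}$, Proposition~\ref{P:markers} puts the gap inside a fixed interval of length $O(N^{-11/40})$. The expected number of labels with four cards in that interval is $O(N^{-1/10})$, which proves the first statement.

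Apply Propositions~\ref{P:read} and~\ref{P:static} to $M(1-u)$, $Ma$ and $Mb$, with $q=2,3,4$ respectively. In each case the mean is $Nz^q$ times a function of $(s,t)$ with bounded derivatives. Replacing the markers by $\bar s(\zeta)$ and $\bar t(\zeta)$ therefore changes it by at most $L\sqrt N\zeta^{q-1}\le L\sqrt{N\zeta^q}$. Dividing by $M$ gives the three displayed bounds with $L$ in place of $\chi$. For the last bound we have $M\sum_{k\ge4}k^2\pi_k=\sum_{k\ge4}k^3n_k$. The proof of Proposition~\ref{P:static} applies equally to this sum, whose mean is $O(Nz^4)$, so it is at most $CN\zeta^4+L$. Finally, when $M\le N^{9/20}$ both this sum and $b$ vanish, while $\bar b=O(N^{-11/20})$.
\end{proof}

The conclusions of Proposition~\ref{P:markers} and Corollary~\ref{C:profile} at step $j$ depend only on the past. We halt the process if one of them fails, which happens with probability $o(1)$. We may thus assume them whenever a step is made.

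When there are few vertices of degree three, we count them directly. Let $X(z)=\sum_{k\ge3}n_k(\bar s(z),\bar t(z))$. This is a sum of independent indicators, with mean $(\kappa/6+o(1))Nz^3$ as $z\to0$. The count $\sum_{k\ge3}n_k(s,t)$ can only increase when the gap is widened at either end, and the derivatives of $\bar s$ and $\bar t$ near $0$ are close to $-1/2$ and $1/2$. Since $L/\sqrt N=o(\zeta)$, it follows that for any fixed $\beta\in(0,1]$ and large $N$,
\begin{equation} \label{sandwich}
X((1-\beta)\zeta)\le n_3=Ma/3\le X((1+\beta)\zeta)\qquad\text{when } M\le N^{9/20}.
\end{equation}

\section{The number of leaves} \label{S:leaves}
Let $D_j=u_j-h_N(\zeta_j)$, and note that $D_0=0$. Corollary~\ref{C:profile} gives $|D|\le L/\sqrt M$, which is too weak to tell when the leaves run out. But the corollary is strong enough to show that $D$ is nearly a martingale.

\begin{Prop} \label{P:drift}
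In every step we have $|\Delta D|\le\chi/M$ and
\begin{align}
M\,|\E\Delta D|&\le L/\sqrt N+C|\rho|\delta+\chi/M, \label{drift}\\
M^2\,\var(\Delta D)&=2a+O(u+\zeta^2+\chi/M). \label{var}
\end{align}
\end{Prop}

\begin{proof}
Both $|\Delta M|$ and $|\Delta n_1|$ are at most $\chi$. Since $\Delta u=(\Delta n_1-u\Delta M)/(M+\Delta M)$, Taylor's formula gives
\begin{equation} \label{increment}
M\Delta D=\Delta n_1-\bigl(u+\tfrac12\zeta h_N'(\zeta)\bigr)\Delta M+O(\chi/M).
\end{equation}
This proves the first claim. Moments can be computed from Proposition~\ref{P:step} with an error $O(\chi/M)$. Up to this error, $\E\Delta M=-2(1+\nu)$ and $\E\Delta n_1=-1-u+\nu(\pi_2-u)$, so that $M\,\E\Delta D$ equals
\begin{align*}
\Phi(u,a,b)&=\nu\pi_2-1+(u+\zeta h_N')(1+\nu)\\
&=b-a(a+b)+ua+\zeta h_N'\cdot(2-u+a+b).
\end{align*}
At the predicted values we have $\nu=A(\bar s)$ and $\pi_2=A(\bar t)$. Differentiating the identity $\zeta h_N=U_N(U_N(\bar s))-\bar s$, where $\bar s\,'=-1/(1+A(\bar s))$, we get
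\[ h_N+\zeta h_N'=\frac{1-A(\bar s)A(\bar t)}{1+A(\bar s)},\qquad\text{that is,}\qquad \Phi(h_N,\bar a,\bar b)=0 .\]
Subtracting this from $\Phi(u,a,b)$ leaves
\begin{multline*}
(b-\bar b)-\bigl(a(a+b)-\bar a(\bar a+\bar b)\bigr)+D(a-\zeta h_N')\\
+h_N\cdot(a-\bar a)+\zeta h_N'\cdot(a+b-\bar a-\bar b).
\end{multline*}
The first term is bounded in Corollary~\ref{C:profile}. By the same corollary and \eqref{ab}, the second is $O(\zeta\delta+\delta^2)$, the third is at most $(\zeta+\delta)L/\sqrt M$, and the last two are $O((|\rho|+\zeta)\delta)$. Now \eqref{drift} follows from \eqref{delta} and $\zeta/\sqrt M=1/\sqrt N$.

For the variance let $Q=\sum_{k\ge4}k^2\pi_k$, and split $\E(\Delta n_1)^2$ according to $K$. The cases $K=1$ and $K\ge4$ contribute $O(u+Q)$. If $K=2$, then $\Delta n_1$ is $-2$, $0$ or $-1$ according as $K_1$ is 1, 2 or larger, which contributes $\pi_2(4u+a)$. If $K=3$, then $\Delta n_1=1$ unless $K_1$ or $K_2$ differs from 2, which contributes $\pi_3(1+O(u+a))$. Since $a^2\le C\zeta^2+\chi/M$, the total is
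\[ \E(\Delta n_1)^2=2a+O(u+\zeta^2+\chi/M).\]
In the same way $\E|\Delta n_1\Delta M|=O(a+u+Q+\chi/M)$ and $\E(\Delta M)^2=O(1)$. The coefficient of $\Delta M$ in \eqref{increment} is $O(u+\zeta)$, so squaring \eqref{increment} produces only errors of the permitted size. The square of \eqref{drift} is at most $\chi/M$, and \eqref{var} follows.
\end{proof}

We record two consequences. First, insert \eqref{ab} in the identity $\Phi(h_N,\bar a,\bar b)=0$ and compare coefficients. Since $\rho\to0$, we get $h_N'(0)=O(|\rho|)$ and
\begin{equation} \label{taylor}
h_N(z)=\rho+O(|\rho|z)+\Bigl(\frac{3U''(\sigma)^2+2U'''(\sigma)}{48}+o(1)\Bigr)z^2+O(z^3).
\end{equation}
This Taylor expansion can be differentiated, and it proves \eqref{gamma}.

Second, let $W_j=\sum_{i<j}(\Delta D_i-\E\Delta D_i)$ be the martingale part of $D$. Take any $\omega$ with $m=N\omega^2\ge 2N^{1/4}$. Summing \eqref{drift}, we see that up to and including the first $j$ with $\zeta_j<\omega$,
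\begin{equation} \label{total}
|D_j-W_j|\le\frac L{\sqrt N}+L|\rho|\Bigl(\frac1{\sqrt{N\omega}}+\frac1m\Bigr)+\frac L{\max(m,N^{9/20})}+\frac Cm .
\end{equation}

\begin{Prop} \label{P:brownian}
Let $\omega=\omega(N)$ satisfy $N\omega^3\to\infty$, $\rho=o(\omega)$, and $\omega\le N^{-\eta}$ for some fixed $\eta>0$. Then the process can be coupled with a Brownian motion $B$ so that
\[ \sqrt{N\omega}\ \max_{j\le J,\ \zeta_j\ge\omega}\ \Bigl|u_j-h_N(\zeta_j)-B\Bigl(\frac{\kappa}{2N\zeta_j}\Bigr)\Bigr|\topr0 .\]
Moreover whp, uniformly in the same range,
\begin{equation} \label{a} a_j=(\kappa/2+o(1))\zeta_j+O(\zeta_j^2). \end{equation}
\end{Prop}

\begin{proof}
Put $\alpha=1/\sqrt{N\omega}$, so that $\alpha=o(\omega)$. If $M>N^{9/20}$ then $N\zeta^3>N^{7/40}$. Hence $\chi=o(\sqrt{N\zeta^3})$ uniformly for $\zeta\ge\omega$. It follows that $\chi/M=o(\zeta)$, that $\chi/M=o(\alpha)$, and that the right-hand side of \eqref{total} is $o(\alpha)$.

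For $M>N^{9/20}$ we have $\delta=o(\zeta)$, so \eqref{a} follows from Corollary~\ref{C:profile} and \eqref{ab}. For smaller $M$, fix $\beta>0$ and apply Chebyshev's inequality to $X(z)$ at the points $z=\frac12\omega(1+\beta)^i\le 4N^{-11/40}$. The probability that any of these variables deviates from its mean by a fraction $\beta$ is $O(\beta^{-3}/(N\omega^3))=o(1)$. Since $X$ is increasing and $\beta$ is arbitrary, \eqref{sandwich} gives \eqref{a} with a deterministic $o(1)$.

We now halt the process also when $\zeta<\omega$, when \eqref{a} fails, or when $|D|>\sqrt{\alpha\omega}$. Until then $u\le o(\omega)+C\zeta^2$ by \eqref{taylor}, so by \eqref{var} the conditional variance of $\Delta W_i$ is
\[ v_i=\bigl(\kappa+o(1)+O(\zeta_i)\bigr)\frac{\zeta_i}{M_i^2}.\]
Note that $\sum\zeta_i/M_i^2\le C\alpha^2$, while $\sum\zeta_i^2/M_i^2\le L/N=o(\alpha^2)$. To evaluate the first of these sums, we compare with an integral:
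\[ \sum_{i<j}\frac{\zeta_i}{M_i^2}\,|\Delta M_i|=(1+o(1))\int_{M_j}^N\frac{dM}{N^{1/2}M^{3/2}}=\frac2{N\zeta_j}+o(\alpha^2).\]
Here $\E|\Delta M_i|=4+o(1)+O(\zeta_i)$. Replacing $|\Delta M_i|$ by its expectation changes the sum by a martingale of variance at most $L/(Nm^2)=o(\alpha^4)$. By Doob's inequality we conclude that in probability, uniformly in $j$,
\begin{equation} \label{clock} \sum_{i<j}v_i=\frac\kappa{2N\zeta_j}+o(\alpha^2). \end{equation}

Finally we use the Skorokhod embedding of a martingale \cite[Theorem~A.1]{HH}, embedding the conditional law of each increment in turn. It gives $W_j=B(T_j)$, where $\Delta T_i$ has conditional mean $v_i$ and conditional second moment at most $C\,\E(\Delta W_i)^4$. Since $|\Delta W_i|=o(\alpha)$, these second moments sum to $o(\alpha^4)$. So \eqref{clock} holds with $T_j$ on the left. By Brownian scaling and continuity, $W_j=B(\kappa/(2N\zeta_j))+o(\alpha)$ in probability, uniformly in $j$, and the same holds for $D_j$. In particular $\max|D_j|/\alpha$ is bounded in probability, so whp the rule $|D|>\sqrt{\alpha\omega}$ never halts the process.
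\end{proof}

\section{Running out of leaves} \label{S:end}
\subsection{Inside the window}
\begin{proof}[Proof of Theorem~\ref{T:window}]
By Taylor's formula, $h_N(z)$ is a polynomial of degree less than $2r$ plus $(\gamma+o(1))z^{2r}+O(z^{2r+1})$. The existence of $P$ means that the rescaled coefficients of this polynomial converge. Hence $P$ is a monic polynomial of degree $2r$, the convergence to $P$ is locally uniform, and $\rho=O(\omega^{2r})$. Since $h>0$ on $(0,1]$, we also get
\begin{equation} \label{lower} h_N(z)\ge z^{2r}/C\qquad\text{for } C\omega\le z\le1. \end{equation}

The definition of $\omega$ says that $\gamma\omega^{2r}=\sqrt{\kappa/(2N\omega)}$. Fix $T$, put $\tau_j=\omega/\zeta_j$, and apply Proposition~\ref{P:brownian} with $\omega/T$ in place of $\omega$. After rescaling and reflecting the Brownian motion, we have
\begin{equation} \label{limit}
\frac{u_j}{\gamma\omega^{2r}}=\frac{h_N(\omega/\tau_j)}{\gamma\omega^{2r}}-B(\tau_j)+o(1)
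\end{equation}
in probability, uniformly for $j\le J$ with $\tau_j\le T$. In this range the increments of $\tau_j$ tend to zero.

Almost surely $0<\vartheta<\infty$, and $P(1/\tau)-B(\tau)$ is positive for $\tau<\vartheta$. By the strong Markov property and the law of the iterated logarithm, it takes negative values immediately after $\vartheta$. Let $\beta>0$. Since $u_J=0$, it follows from \eqref{lower} and \eqref{limit} that whp $\tau_J\ge\min(\vartheta,T)-\beta$. Since $u_j\ge0$ for all $j\le J$, it follows that whp $\tau_J\le\vartheta+\beta$ if $\vartheta+\beta<T$. As $T$ and $\beta$ are arbitrary, $\tau_J\tod\vartheta$. This gives the law of $Y=N\omega^2/(2\tau_J^2)$.

By Proposition~\ref{P:read} we have $Y_k=n_k(s_J,t_J)$, and $t_J\topr\sigma$. For $k\le4r$ the quantity $N\omega^k$ grows like a positive power of $N$, so Proposition~\ref{P:static} and \eqref{gap} give the joint limit. Finally, with probability arbitrarily close to 1 the last gap lies in a fixed interval of length $O(\omega)$. The expected number of labels with $4r+2$ cards there is $O(N\omega^{4r+2})=o(1)$.
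\end{proof}

\subsection{Above the window}
\begin{proof}[Proof of Theorem~\ref{T:outside}(a)]
By \eqref{taylor} and the positivity of $h$ on $(0,1]$, we have $z_*^2\sim|\rho|/\gamma$. For a small fixed $z_0$, the derivative $h_N'(z)$ is of order $z$ on $[z_*/2,z_0]$, and it is asymptotic to $2\gamma z_*$ when $z\sim z_*$. On $[z_0,1]$ the function $h_N$ is bounded away from zero. So to prove that $\zeta_J/z_*\topr1$, it suffices to show that $D_j=o(|\rho|)$ in probability, uniformly for $\zeta_j\ge z_*/2$. If $|\rho|\ge N^{-1/4}$, this follows from Corollary~\ref{C:profile}. If $|\rho|\le N^{-\eta}$, it follows from Proposition~\ref{P:brownian} with $\omega=z_*/2$, since $N|\rho|^{5/2}\to\infty$. In the latter case the proposition at $j=J$ says that, in probability,
\[ 0=(2\gamma+o(1))z_*(\zeta_J-z_*)+B\Bigl(\frac\kappa{2Nz_*}\Bigr)+o\Bigl(\frac1{\sqrt{Nz_*}}\Bigr).\]
As $Y-Nz_*^2/2=(1+o(1))Nz_*(\zeta_J-z_*)$, the Gaussian limit follows. In both cases whp $a_J\ge\bar a-\delta>0$, so the core has a vertex of degree at least three.
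\end{proof}

\subsection{Below the window}
When $\rho>0$, \eqref{taylor} shows that $h_N\ge\rho/2$ on $[0,1]$, and that $h_N(z)\sim\rho$ if $z^2=o(\rho)$.

\begin{proof}[Proof of Theorem~\ref{T:outside}(b)]
Let $\omega=\kappa/(2N\rho^2)$. The assumptions on $\rho$ give $N\omega^3\to\infty$, $\rho=o(\omega)$ and $\omega^2=o(\rho)$. With $\tau_j=\omega/\zeta_j$, Proposition~\ref{P:brownian} gives
\[ u_j/\rho=h_N(\omega/\tau_j)/\rho-B(\tau_j)+o(1)\]
in the same sense as \eqref{limit}. The first term on the right is at least $1/2$, and tends to 1 uniformly for $\tau_j$ bounded away from zero. Exactly as before, $\tau_J$ converges in distribution to the time at which $B$ hits 1. By the reflection principle this time has the law of $Z^{-2}$, and $Y=\kappa^2/(8N\rho^4\tau_J^2)$. By \eqref{a}, whp $a_J>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:outside}(c)]
This time the leaves outlast the vertices of degree three. Let $\omega=N^{-1/3}(\rho N^{1/3})^{-1/9}$ and $m=N\omega^2$. Then
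\[ m\ge N^{7/27},\qquad N\omega^3\to0,\qquad \rho m\to\infty,\qquad \rho^2N\omega\to\infty .\]
Halt the process when $\zeta<\omega$ or $|D|>\rho/4$. Until then $u\le C(\rho+\zeta^2)$. We have $a\le C\zeta$ for $M>N^{9/20}$. For smaller $M$, \eqref{sandwich} gives $a\le3X(2\zeta)/M$, and for each fixed $M$ this bound has mean $O(\zeta)$. Summing \eqref{var} over the integers $M\ge m$, we find that $W$ has variance at most
\[ C\Bigl(\frac1{N\omega}+\frac\rho m+\frac L{N^{9/10}}+\frac1{m^2}\Bigr)=o(\rho^2).\]
The right-hand side of \eqref{total} is $o(\rho)$, so $\max|D_j|/\rho\topr0$ by Doob's inequality. Since $h_N\ge\rho/2$, whp the process reaches the first $j$ with $\zeta_j<\omega$, and then $u_j=(1+o(1))\rho$. As $X(2\omega)$ has mean $o(1)$, whp no vertex of degree three or more remains.

At this point there are $2p$ leaves and $q$ vertices of degree two, where $p\to\infty$ and $p/q\sim\rho$. The remaining graph consists of $p$ paths and some cycles, and its core is the union of the cycles. We count the possibilities by choosing the $k$ vertices on cycles and arranging the other $q-k$ along the paths. This shows that the conditional probability of $Y=k$ is proportional to
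\[ c_k\binom{q-k+p-1}{p-1}\Big/\binom{q+p-1}{p-1}=c_k\prod_{i=0}^{k-1}\Bigl(1-\frac{p-1}{q+p-1-i}\Bigr).\]
Here $c_k$ is the coefficient of $x^k$ in $(1-x)^{-1/2}$ for the multigraph, and in $e^{-x/2-x^2/4}(1-x)^{-1/2}$ for the simple graph. In both cases it is asymptotic to a constant times $k^{-1/2}$. The product is always at most $e^{-\rho k/2}$, and it is $e^{-\rho k+o(1)}$ for $k=O(1/\rho)$. Hence $\rho Y$ converges to the law with density proportional to $x^{-1/2}e^{-x}$, which is that of $Z^2/2$.
\end{proof}

\section{Examples} \label{S:examples}
\subsection{The Erd\H os--R\'enyi graph}
\begin{proof}[Proof of Theorem~\ref{T:main}]
Given its degrees, $G(n,c/n)$ is a uniform simple graph, and we can discard its isolated vertices. Whp no degree exceeds $\log n$. The number of vertices of degree $k$ has mean $ne^{-c}c^k/k!+O(1)$, and variance $O(n)$ by the Efron--Stein inequality, uniformly in $k$. So whp these numbers are within $\sqrt n\log n$ of their means for all $k\le\log n$. We condition on such a degree sequence. Then \eqref{hyp} holds, $N=cn+O(L\sqrt n)$, and $U_N(s)=e^{-cs}+O(L/\sqrt n)$, with the same error for each derivative.

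The limit $U(s)=e^{-es}$ has $\sigma=1/e$ and $U'(\sigma)=-1$. With $t=U(s)$ we have $(U\circ U)'(s)=e^2te^{-et}$, which is less than 1 except at $\sigma$. So $U$ is critical, of order 1, with $\kappa=e$ and $\gamma=e^2/48$. The slope $-\theta$ of $e^{-cs}$ at its fixed point satisfies $\theta e^\theta=c$, and therefore
\[ \rho=-\frac{\varepsilon}{2e}+O(\varepsilon^2)+O(L/\sqrt n).\]
In Theorem~\ref{T:window} we get $\omega^5\sim1152/(e^4n)$ and $P(x)=x^2-(6/e^7)^{1/5}\lambda$, which gives (b). Parts (a), (c) and (d) follow by inserting the constants in Theorem~\ref{T:outside}. For the centring in (a), note that $z_*^2\sim24\varepsilon/e^3$ and that $h_N'$ is of order $\sqrt\varepsilon$ near $z_*$. Hence $z_*=y-x+O(L/\sqrt{n\varepsilon})$ and $Nz_*^2=cn(y-x)^2+O(L\sqrt n)$. This error is negligible when $\varepsilon\le n^{-\eta}$.
\end{proof}

\subsection{Degrees at most three} \label{SS:cubic}
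Let $U(s)=p_1+p_2(1-s)+p_3(1-s)^2$ with $p_3>0$. The equation $U'(\sigma)=-1$ reduces to $(p_3-p_1)^2=4p_1$, which is the threshold found in \cite{BCC}. Since $U'''=0$, the order is always 1. For $p_2=0$ and $p_3=\sqrt3/2$ we get $\kappa=\sqrt3$ and $\gamma=3/16$, and at the centre of the window Theorem~\ref{T:window} gives
\[ \frac{2Y_2}{N^{3/5}}\tod 2^{14/5}3^{-3/5}\vartheta^{-2},\qquad \frac{3Y_3}{N^{2/5}}\tod2^{16/5}3^{-2/5}\vartheta^{-3}.\]
These are the constants of \cite[Theorem~2]{BCC}.

\subsection{Critical points of higher order} \label{SS:higher}
\begin{Prop} \label{P:higher}
For every $r\ge1$ there is a distribution of bounded degrees for which $U$ is critical of order $r$.
\end{Prop}

\begin{proof}
We perturb an involution. Put $x=1-s$ and
\[ V(s)=\frac{1-s}{1+3s}=\frac{x}{4-3x},\qquad g(s)=s\,(s-1/3)^{2r+1}.\]
Then $V(V(s))=s$, $V(1/3)=1/3$ and $V'(1/3)=-1$. As a power series in $x$, the function $V$ has positive coefficients apart from its constant term, while the constant term of $g$ is $g(1)>0$. Fix $\beta>0$ so small that all coefficients of $V+\beta g$ are positive.

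Truncate the series of $V$ at degree $d$. Then add the polynomial of degree at most $2r+2$ that restores the value at $s=0$, and the value and first $2r+1$ derivatives at $s=1/3$. Call the result $V_d$. As $d\to\infty$ the correction tends to zero, $V_d\to V$ on $[0,1]$ with all derivatives, and hence $(V_d-V)/g\to0$ uniformly. For large $d$ the polynomial $U=V_d+\beta g$ therefore has nonnegative coefficients in $x$, satisfies $U(0)=1$, and has $(U-V)/g$ between $\beta/2$ and $2\beta$. It arises from bounded degrees, by giving the vertices of degree $k$ a share of the half-edges equal to the coefficient of $x^{k-1}$.

Clearly $\sigma=1/3$ and $U'(\sigma)=-1$. For $s<1/3$ we have $1/3<U(s)\le V(s)$, and therefore
\[ U(U(s))>V(U(s))\ge V(V(s))=s.\]
So $U\circ U$ has no fixed point to the left of $\sigma$. It has none to the right either, since $U$ would map it to one on the left. Near $\sigma$, both inequalities hold with a margin of exact order $(\sigma-s)^{2r+1}$, so by \eqref{h} the order is $r$.
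\end{proof}

If we round the number of vertices of each degree to an integer, then $U_N-U$ and its derivatives are $O(1/N)$. By Theorem~\ref{T:window} the core then has size of order $N^{(4r-1)/(4r+1)}$, with a limit law governed by the curve $\tau^{-2r}$. The conjectured $N^{3/5}$ law thus holds at a critical point if and only if $3U''(\sigma)^2+2U'''(\sigma)\ne0$.

\section{Further questions}
We have not found the limit law at the second threshold, where $\rho$ is of order exactly $N^{-1/3}$. It should interpolate between $Z^4$ and $Z^2$, but only a bounded number of leaves are involved near the end, so Brownian motion is no longer the right approximation. Nor have we treated discontinuous transitions, where $U\circ U$ touches the diagonal away from $\sigma$, or degrees with heavy tails. Propositions~\ref{P:law} and~\ref{P:read} hold for every deck, and may be of use in those cases too.

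\begin{thebibliography}{99}
\bibitem{AFP} J. Aronson, A. Frieze and B. Pittel, Maximum matchings in sparse random graphs: Karp--Sipser revisited, \emph{Random Structures Algorithms} 12 (1998), 111--177.
\bibitem{BG} M. Bauer and O. Golinelli, Core percolation in random graphs: a critical phenomena analysis, \emph{Eur. Phys. J. B} 24 (2001), 339--352.
\bibitem{BF} T. Bohman and A. Frieze, Karp--Sipser on random graphs with a fixed degree sequence, \emph{Combin. Probab. Comput.} 20 (2011), 721--741.
\bibitem{BC} T. Budzinski and A. Contat, The critical Karp--Sipser core of Erd\H os--R\'enyi random graphs, arXiv:2412.04328.
\bibitem{BCC} T. Budzinski, A. Contat and N. Curien, The critical Karp--Sipser core of random graphs, arXiv:2212.02463.
\bibitem{CLZ} A. Chatterjee, J. H. Lee and H. Zhu, Asymptotic size of the Karp--Sipser core in configuration model, arXiv:2508.19453.
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
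\bibitem{JL} S. Janson and M. Luczak, A simple solution to the $k$-core problem, \emph{Random Structures Algorithms} 30 (2007), 50--62.
\bibitem{JS} M. Jonckheere and M. S\'aenz, Asymptotic optimality of degree-greedy discovering of independent sets in configuration model graphs, \emph{Stochastic Process. Appl.} 131 (2021), 122--150.
\bibitem{KS} R. M. Karp and M. Sipser, Maximum matchings in sparse random graphs, \emph{Proc. 22nd IEEE Symposium on Foundations of Computer Science} (1981), 364--375.
\bibitem{Kim} J. H. Kim, Poisson cloning model for random graphs, \emph{Proc. International Congress of Mathematicians} (2006), Vol.~III, 873--897.
\bibitem{Kreacic} E. Krea\v ci\'c, \emph{Some problems related to the Karp--Sipser algorithm on random graphs}, doctoral thesis, University of Oxford, 2017.
\bibitem{McKay} B. D. McKay, Asymptotics for symmetric 0-1 matrices with prescribed row sums, \emph{Ars Combin.} 19A (1985), 15--25.
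\bibitem{W} J. W\"astlund, Slither code and the independence number of a random tree, arXiv:2106.02330.
\end{thebibliography}

\end{document}
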